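\documentclass[12pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Nak}{\geq_{\mathrm{Nak}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Nakano positive singular Hermitian metrics]{Characterizations of Nakano positive singular Hermitian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
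We show that the optimal $L^2$-estimate of $\dbar$ for a measurable Hermitian metric is equivalent, under necessary integrability conditions, to the Nakano semipositivity of a curvature measure. Such a metric is locally an increasing limit of smooth Nakano positive metrics if it is continuous, but not in general. For $p\neq2$ the corresponding $L^p$-estimate fails for every weight.
\end{abstract}

\maketitle

\section{Introduction}

H\"ormander's theorem \cite{Hor} solves the $\dbar$-equation with an $L^2$-estimate when the weight is plurisubharmonic (psh), and it extends to Nakano semipositive vector bundles \cite{Dem82}. Deng, Ning and Wang \cite{DNW} proved the converse for weights of class $\mathcal C^2$, and Deng, Ning, Wang and Zhou \cite{DNWZ} proved it for smooth metrics on vector bundles.

The estimate contains no derivative of the metric. It has therefore been adopted as a definition of Nakano positivity for singular metrics \cite{Ina}, whose Chern curvature need not be a measure \cite{Rau}. Which curvature condition, if any, does the estimate express for such metrics? We answer this question by giving a condition that is both necessary and sufficient. We begin with the definitions.

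Throughout, $D\subset\mc^n$ is a domain, $\mu$ is the Lebesgue measure, $\omega_0=\ddb|z|^2$, and $\omega=i\sum\omega_{j\bar k}dz_j\wedge d\bar z_k$ is a continuous real $(1,1)$-form on $D$. A \emph{singular Hermitian metric} on $D\times\mc^r$ is a Borel map $h$ from $D$ to the Hermitian $r\times r$ matrices which is positive definite almost everywhere. We write $|u|_h^2=u^*hu$ and $g=h^{-1}$.

\begin{defn}\label{def:est}
Let $h$ be a singular Hermitian metric on $D\times\mc^r$.
\begin{itemize}
\item[(1)] $h$ is \emph{admissible} if $\log^+|g|\in L^1_\loc(D)$ and $h$ is integrable on some nonempty open set.
\item[(2)] $h$ has \emph{the optimal $L^2$-estimate property relative to $\omega$} if the following holds. Let $f$ be a smooth, compactly supported, $\dbar$-closed $\mc^r$-valued $(0,1)$-form, and let $\psi$ be smooth and strictly psh on $D$, with $\ddb\psi+\omega>0$ on $\supp f$. Then $\dbar u=f$ has a solution (necessarily smooth) on $D$ with
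$$\int_D|u|_h^2e^{-\psi}\leq\int_D|f|^2_{\ddb\psi+\omega,h}e^{-\psi},$$
whenever the last integral is finite.
\end{itemize}
\end{defn}

For $h=e^{-\phi}$, condition (2) is the hypothesis of \cite[Theorem 1.2]{DNW}. In rank one our first result reads as follows.

\begin{thm}\label{thm:scalar}
Let $\phi\in L^1_\loc(D)$, and let $e^{-\phi}$ be integrable on some nonempty open set. If $e^{-\phi}$ has the optimal $L^2$-estimate property relative to $\omega$, then $\ddb\phi\geq\omega$ in the sense of currents.
\end{thm}

In higher rank we work with the Chern curvature multiplied by $g$. Subscripts $j$ and $\bar k$ on $g$ and on scalar functions denote $\partial/\partial z_j$ and $\partial/\partial\bar z_k$.

\begin{defn}\label{def:curv}
We write $i\Theta_h\Nak\omega$ if $g\in W^{1,1}_\loc$, if $g_jg^{-1}g_{\bar k}\in L^1_\loc$ for all $j,k$, and if the distributions
$$R_{j\bar k}=R_{j\bar k}(g):=g_{j\bar k}-g_jg^{-1}g_{\bar k}$$
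satisfy
\begin{equation}\label{eq:nak}
\sum_{j,k}v_k^*\big(R_{j\bar k}-\omega_{j\bar k}\,g\big)v_j\geq0\qquad\text{for all }v_1,\dots,v_n\in\mc^r.
\end{equation}
\end{defn}

The $R_{j\bar k}$ are then measures. For $h$ of class $\mathcal C^2$ we have $R_{j\bar k}h=-(h^{-1}h_j)_{\bar k}$, so this is the usual Nakano inequality. For $h=e^{-\phi}$ it means $\ddb\phi\geq\omega$ (see \S\ref{sec:curv}). Theorem \ref{thm:scalar} is thus a special case of the following.

\begin{thm}\label{thm:nec}
If an admissible metric $h$ has the optimal $L^2$-estimate property relative to $\omega$, then $i\Theta_h\Nak\omega$.
\end{thm}

Deng, Ning and Wang asked whether their $\mathcal C^2$ assumption can be relaxed to continuity. Liu \cite{Liu1} proved that a continuous metric with the optimal $L^2$-estimate property is Griffiths semipositive, and Zhang \cite{Zha} gave another proof in rank one. In \cite{Liu2} Liu replaced continuity by semicontinuity assumptions on $h$ and its dual; see also Liu--Zhang \cite{LZ}. Matsumura \cite{Mat} obtained Griffiths semipositivity for $g\in L^1_\loc$ from estimates for square integrable $(n,n)$-forms.

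Theorem \ref{thm:nec} needs no semicontinuity, but the main difference lies in its conclusion. For $n,r\geq2$, Griffiths semipositivity is strictly weaker than the estimate from which it is derived. The Nakano inequality, in contrast, gives the estimate back in all degrees.

\begin{thm}\label{thm:suf}
Let $D$ be pseudoconvex and $i\Theta_h\Nak\omega$. Let $\beta$ be a K\"ahler form on $D$, and let $\psi\in\mathcal C^\infty(D)$ satisfy $\theta:=\ddb\psi+\omega>0$. If $q\geq1$ and $f$ is a $\dbar$-closed $\mc^r$-valued $(n,q)$-form with
$$M^2:=\int_D\big([\theta,\Lambda_\beta]^{-1}f,f\big)_{\beta,h}e^{-\psi}dV_\beta<\infty,$$
then there is a form $u$ with $L^2_\loc$ coefficients such that $\dbar u=f$ and $\int_D|u|^2_{\beta,h}e^{-\psi}dV_\beta\leq M^2$.
\end{thm}

\begin{cor}\label{cor}
Let $D$ be pseudoconvex, $\omega\geq0$, and $h$ admissible. The following are equivalent:
\begin{itemize}
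\item[(1)] $h$ has the optimal $L^2$-estimate property relative to $\omega$;
\item[(2)] $i\Theta_h\Nak\omega$;
\item[(3)] $h$ agrees almost everywhere with a Griffiths semipositive metric, and the density of $(R_{j\bar k})$ with respect to $\mu$ satisfies \eqref{eq:nak} almost everywhere;
\item[(4)] the conclusion of Theorem \ref{thm:suf} holds for all $\beta,\psi,q,f$ as in that theorem.
\end{itemize}
In particular, (1) is a local property. For $\omega=0$ it is preserved by tensor products.
\end{cor}

So for admissible metrics the local and the global notions of Nakano semipositivity in \cite[Definition 2.6]{IM} coincide, and it is enough to test compactly supported forms of degree $q=1$.

We prove Theorem \ref{thm:nec} by restricting to lines to get Griffiths positivity, and then localizing with Gaussian weights at almost every point. The singular part of the curvature is handled by a theorem of De Philippis and Rindler \cite{DPR}. The difficulty in Theorem \ref{thm:suf} is that convolution destroys Nakano positivity. We show that, off a small set, the loss is dominated by a closed positive form of small mass, and we absorb this form into the K\"ahler metric.

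A second approach to singular Nakano positivity uses increasing sequences of smooth metrics; see \cite{GMY,IM}. Inayama and Matsumura \cite[\S1]{IM} ask how the two approaches are related, and prove that approximability implies the estimate. In the other direction we have the following.

\begin{thm}\label{thm:app}
\begin{itemize}
\item[(1)] Let $i\Theta_h\Nak0$ and $D'\Subset D$. If $h$ is continuous and positive definite, it is the uniform limit on $D'$ of an increasing sequence of smooth Nakano positive metrics. If $h$ is only locally bounded, it is the almost everywhere limit on $D'$ of a uniformly bounded sequence of such metrics.
\item[(2)] On $\mc^4\times\mc^3$ let
$$h=(SS^*)^{-1},\qquad S=\begin{pmatrix}z_3&0&z_1\\0&z_3&z_2\\0&0&z_4\end{pmatrix}.$$
Then $i\Theta_h\Nak0$. However, there is no constant $C$ and no neighborhood of $0$ on which $h$ is the almost everywhere limit of an increasing sequence of $\mathcal C^2$ metrics $h_\nu$ with $i\Theta_{h_\nu}\Nak-C\omega_0$.
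\end{itemize}
\end{thm}

Finally, \cite{DNW} also defines the optimal and the multiple coarse $L^p$-estimate properties for other exponents. Neither can hold when $p\ne2$.

\begin{thm}\label{thm:p}
Let $0<p<\infty$, $p\neq2$, and $C>0$. Let $\phi\in L^1_\loc(D)$, with $e^{-\phi}$ integrable on some nonempty open set. Then there are a smooth compactly supported $\dbar$-closed $(0,1)$-form $f$ and a smooth strictly psh function $\psi$ such that every solution of $\dbar u=f$ satisfies
$$\int_D|u|^pe^{-\phi-\psi}>C\int_D|f|^p_{\ddb\psi}e^{-\phi-\psi}.$$
\end{thm}

For $p>2$, the failure of uniform weighted $L^p$-estimates in one variable goes back to Forn{\ae}ss and Sibony \cite{FS}.

\begin{rem}
The conclusion of Theorem \ref{thm:nec} implies admissibility (see \S\ref{sec:curv}). The second condition in Definition \ref{def:est}(1) cannot be omitted: if $e^{-\phi}$ is integrable on no open set, then $f=0$ is the only test form of finite norm.
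\end{rem}

\begin{rem}
The definition in \cite{IM} lets the approximating metrics be singular along analytic sets, and the metric of Theorem \ref{thm:app}(2) is trivially approximable in that sense. We do not know whether every $h$ with $i\Theta_h\Nak0$ is.
\end{rem}

\section{The curvature measure of a singular Hermitian metric}\label{sec:curv}

We call $g$ \emph{psh} if $\sigma g\sigma^*$ agrees almost everywhere with a psh function for every local holomorphic row vector $\sigma$. Up to a null set, this is the Griffiths semipositivity of $h$.

We recall some standard facts about such $g$ (see \cite{BP,Rau}). The convolutions $g_\eps=g*\varrho_\eps$ with a radial mollifier are smooth, positive definite and psh, and they decrease as $\eps\searrow0$. We always replace $g$ by their pointwise limit. Then $g$ is locally bounded, and the functions $\log(\sigma g\sigma^*)$,
$$\tau:=\tr g\qquad\text{and}\qquad\phi:=\log\det g$$
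are psh. The entries of $g$ are linear combinations of locally bounded psh functions. Hence $g\in W^{1,2}_\loc$, the $g_{j\bar k}$ are measures, and the Leibniz rule for $\partial\dbar$ applies to products of entries \cite{BT}. Locally $|h|\leq Ce^{-\phi}$. So by Skoda's theorem \cite{Sko}, every power of $|h|$ is integrable near each point where $\phi>-\infty$.

If $S$ is an invertible holomorphic matrix and $\varphi$ is smooth and real, the Leibniz rule gives
\begin{align}
R_{j\bar k}(e^\varphi SgS^*)&=e^\varphi S\big(R_{j\bar k}(g)+\varphi_{j\bar k}\,g\big)S^*,\label{eq:gauge}\\
(\sigma g\sigma^*)_{j\bar k}&=\sigma R_{j\bar k}\sigma^*+(\sigma g)_j\,g^{-1}\big((\sigma g)_k\big)^*.\label{eq:sigma}
\end{align}
By \eqref{eq:sigma}, $i\Theta_h\Nak0$ implies that $g$ is psh. By \eqref{eq:gauge}, the substitution
\begin{equation}\label{eq:subst}
(h,\omega)\longmapsto(he^{-A|z|^2},\,\omega+A\omega_0),\qquad A\geq0,
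\end{equation}
turns $i\Theta_h\Nak\omega$ into an equivalent inequality. It also preserves admissibility and the optimal $L^2$-estimate property. On a given $D_0\Subset D$ we may therefore assume $\omega\geq0$.

\begin{lem}\label{lem:sing}
Let $g$ be psh. Then $g_jg^{-1}g_{\bar k}\in L^1_\loc$ and
\begin{equation}\label{eq:T}
T(g):=i\sum\tr(g_jg^{-1}g_{\bar k})\,dz_j\wedge d\bar z_k\leq\ddb\tau .
\end{equation}
Moreover, $i\Theta_h\Nak\omega$ if and only if the density of $(R_{j\bar k})$ satisfies \eqref{eq:nak} almost everywhere.
\end{lem}

\begin{proof}
For smooth $g$, choose $\sigma$ in \eqref{eq:sigma} with a prescribed value and with $\partial(\sigma g)=0$ at a given point. This shows $\sum\xi_j\bar\xi_kR_{j\bar k}\geq0$ for all $\xi\in\mc^n$, and taking the trace gives \eqref{eq:T}. In general $g_\eps\to g$ and $\nabla g_\eps\to\nabla g$ almost everywhere, so \eqref{eq:T} follows from Fatou's lemma. Hence $g^{-1/2}g_{\bar k}\in L^2_\loc$.

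It remains to show that the singular part of $(R_{j\bar k})$, which is that of $\nu=(g_{j\bar k})$, is Nakano semipositive. We use \cite[Theorem 1.1]{DPR}: if a vector valued Radon measure $\nu$ solves a homogeneous first order system with constant coefficients, then at $|\nu|^{\rm sing}$-almost every point $d\nu/d|\nu|$ lies in the kernel of the symbol at some nonzero real covector. Our $\nu$ solves $\partial_l\nu_{j\bar k}=\partial_j\nu_{l\bar k}$ and $\dbar_l\nu_{j\bar k}=\dbar_k\nu_{j\bar l}$. So at such a point $(N_{j\bar k})=d\nu/d|\nu|$ satisfies
$$\zeta_lN_{j\bar k}=\zeta_jN_{l\bar k},\qquad\bar\zeta_lN_{j\bar k}=\bar\zeta_kN_{j\bar l}$$
for some $\zeta\in\mc^n\setminus\{0\}$. Thus $N_{j\bar k}=\zeta_j\bar\zeta_kN$ for a single matrix $N$. Since $\sum\xi_j\bar\xi_kg_{j\bar k}\geq0$ for all $\xi$, we have $N\geq0$. Therefore
$$\sum v_k^*N_{j\bar k}v_j=\Big(\sum\zeta_kv_k\Big)^*N\Big(\sum\zeta_jv_j\Big)\geq0.\qedhere$$
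\end{proof}

For $r=1$, \eqref{eq:T} says that $i\Theta_h\Nak0$, so this inequality holds exactly when $\phi=\log g$ is psh. By \eqref{eq:gauge}, $i\Theta_h\Nak\omega$ is then equivalent to $\ddb\phi\geq\omega$ when $\omega$ has constant coefficients. The same holds for continuous $\omega$, by local approximation from below with constant forms.

\section{Nakano positivity from the optimal $L^2$-estimate property}

In this section $h$ is admissible and has the optimal $L^2$-estimate property relative to $\omega$.

\subsection{Griffiths positivity}
If $F$ is holomorphic on a ball $B$ with center $a$, the subharmonicity of $\log|F|$ and Jensen's inequality give
\begin{equation}\label{eq:jensen}
|F(a)|^2\leq\exp\Big(\frac1{\mu(B)}\int_B\log^+|g|\Big)\,\frac1{\mu(B)}\int_B|F|_h^2 .
\end{equation}

\begin{lem}\label{lem:J}
There is a holomorphic function $J\not\equiv0$ on $D$ with $|J|^2h\in L^1_\loc(D)$.
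\end{lem}

\begin{proof}
Let $h$ be integrable on $B(a,2t)\Subset D$, and let $\chi\in\mathcal C_c^\infty(B(a,2t))$ equal $1$ on $B(a,t)$. Let $e_1,\dots,e_r$ be the standard basis. For large $s$ we can solve $\dbar u_l=e_l\dbar\chi$ with $\int_D|u_l|_h^2e^{-s|z-a|^2}\leq Ce^{-st^2}$. By \eqref{eq:jensen} on $B(a,t/2)$, $u_l(a)\to0$ as $s\to\infty$. So for large $s$ the holomorphic maps $F_l=\chi e_l-u_l$ have determinant $J\not\equiv0$, and $|F_l|_h^2\in L^1_\loc$. Cramer's rule finishes the proof.
\end{proof}

The next proof uses restriction to lines and the fact that the dual form of the estimate in one variable is linear in $g$. These ideas come from \cite{Liu2}; see also \cite{LZ,Mat}.

\begin{lem}\label{lem:grif}
If $\omega\geq0$ on an open set $D_0\subset D$, then $g$ is psh on $D_0$.
\end{lem}

\begin{proof}
\emph{Step 1: restriction to a cylinder.} Write $z=(z_1,z')$, and let $P=\Delta\times B\Subset D_0$ be the product of a disc and a ball. Let $w=w(z_1)$ be smooth and $\mc^r$-valued, and put $\psi_1=s|z_1-a|^2$ and $\psi=\psi_1+|z'|^2$, where $s>0$. Choose $\chi\in\mathcal C_c^\infty(D_0)$ equal to $1$ near $\overline P$, and a smooth convex $\Psi\geq0$ on $\mc^n$ with zero set $\overline P$. Apply the estimate to the form $J\dbar(\chi w)$ and the weight $\psi+N\Psi$, and let $N\to\infty$. Dominated convergence gives
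\begin{equation}\label{eq:cyl}
\inf_{F\in\mathcal O(P)^r}\int_P|Jw-F|_h^2e^{-\psi}\leq\frac1s\int_P|Jw_{\bar1}|_h^2e^{-\psi}.
\end{equation}

\emph{Step 2: restriction to almost every line.} For $z'\in B$ let $m(z')$ be the infimum of $\int_{\Delta\times\{z'\}}|Jw-F|_h^2e^{-\psi_1}$ over $F\in\mathcal O(\Delta)^r$. The sets $\{m<t\}$ are projections of Borel subsets of $B\times\mathcal O(\Delta)^r$, so $m$ is Lebesgue measurable. Since \eqref{eq:cyl} holds for every ball contained in $B$, Lebesgue's differentiation theorem gives $m(z')\leq s^{-1}\int_{\Delta\times\{z'\}}|Jw_{\bar1}|_h^2e^{-\psi_1}$ for almost every $z'$.

Let $\Delta'$ be the concentric disc of half the radius, and let $\mathcal F$ be a countable uniformly dense subset of $\mathcal C_c^\infty(\Delta',\mc^r)$. Let $w$ run through the Cauchy transforms of the elements of $\mathcal F$, and $(s,a)$ through a countable dense set. For almost every $z'$, the following holds on $\Delta\times\{z'\}$: the functions $|J|^2|h|$ and $\log^+|g|$ are integrable, $J\not\equiv0$, $h>0$ almost everywhere, and
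\begin{equation}\label{eq:line}
\inf_{u_{\bar1}=f}\int_\Delta|u|_h^2e^{-\psi_1}\leq\frac1s\int_\Delta|f|_h^2e^{-\psi_1}\qquad(f\in J\mathcal F).
\end{equation}
We fix such a $z'$.

\emph{Step 3: duality on the line.} Let $\alpha:\Delta'\to\mc^r$ be bounded and measurable, and suppose that
\begin{equation}\label{eq:dual}
\Big|\int_{\Delta'}\alpha^*fe^{-\psi_1}\Big|^2\leq K\int_{\Delta'}|f|_h^2e^{-\psi_1}\qquad(f\in J\mathcal F).
\end{equation}
We claim that $\int_{\Delta'}\alpha^*g\alpha\,e^{-\psi_1}\leq K$. Indeed, let $f=g\alpha$ on $\{|g|\leq N,\ |J|\geq1/N\}$ and $f=0$ elsewhere. Then $f/J$ is the almost everywhere limit of a bounded sequence in $\mathcal F$, so \eqref{eq:dual} holds for this $f$. Letting $N\to\infty$ proves the claim.

A solution $u$ in \eqref{eq:line} is holomorphic on $\Delta\setminus\overline{\Delta'}$. Stokes' formula and \eqref{eq:jensen} on this annulus give $|\int f|^2\leq C\int_\Delta|u|^2_h$. So \eqref{eq:dual} holds for $\alpha=e^{\psi_1}e_l$ with a finite $K$, and hence $g\in L^1(\Delta')$.

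Next let $\alpha\in\mathcal C_c^\infty(\Delta',\mc^r)$, and put $\delta\alpha=e^{\psi_1}\partial_1(e^{-\psi_1}\alpha)$. Then $\int\alpha^*fe^{-\psi_1}=-\int(\delta\alpha)^*ue^{-\psi_1}$. So \eqref{eq:line} and the claim give
$$s\int\alpha^*g\alpha\,e^{-\psi_1}\leq\int(\delta\alpha)^*g\,(\delta\alpha)\,e^{-\psi_1},$$
and by continuity this holds for all $s>0$ and $a$. Take $\alpha=\chi\sigma^*$, with $\sigma$ a local holomorphic row vector and $\chi$ a real cut-off function, and put $G=\sigma g\sigma^*$. For $a$ in a compact subset of the interior of $\{\chi=1\}$ we obtain
$$\int\chi^2G\,\big(s^2|z_1-a|^2-s\big)e^{-s|z_1-a|^2}\geq-Ce^{-cs}\qquad(s\geq1).$$
The left side is $\partial_a\dbar_a$ of the convolution of $\chi^2G$ with $e^{-s|z_1|^2}$. Multiplying by $s/\pi$ and letting $s\to\infty$ shows that $G$ is a subharmonic distribution. Thus $g$ is psh on $\Delta'\times\{z'\}$.

\emph{Step 4.} For constant $\sigma$, the function $\log(1+\sigma g\sigma^*)$ is locally integrable on $D_0$ and subharmonic on almost every slice. By Fubini's theorem its $\partial_1\dbar_1$-derivative is nonnegative. This holds in all unitary coordinates, so the function agrees almost everywhere with a psh function. Hence $g\in L^\infty_\loc(D_0)$. The same Fubini argument now applies to $\sigma g\sigma^*$ for every local holomorphic $\sigma$.
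\end{proof}

\subsection{Nakano positivity}
We now prove Theorem \ref{thm:nec}. The localization by Gaussian weights follows \cite{DNW,DNWZ}, but we arrange it so that $h$ is never differentiated.

\begin{thm}[= Theorem \ref{thm:nec}]
If an admissible metric $h$ has the optimal $L^2$-estimate property relative to $\omega$, then $i\Theta_h\Nak\omega$.
\end{thm}

\begin{proof}
By \eqref{eq:subst} and Lemma \ref{lem:grif} we may work on an open set where $\omega\geq0$ and $g$ is psh. By Lemma \ref{lem:sing} it suffices to check \eqref{eq:nak} for the density of $(R_{j\bar k})$ at almost every point.

There is $p>2$ such that functions in $W^{1,2}_\loc$ are $L^p$-differentiable almost everywhere \cite[\S6.1]{EG}. Let $1/q+2/p=1$. Almost every point, which we take as the origin, has the following properties as $t\to0$, where $B_t=B(0,t)$:
\begin{itemize}
\item $g(0)>0$, the origin is a Lebesgue point of $g$ and $\nabla g$, and $g$ differs from its first order Taylor polynomial by $o(t)$ in $L^p$-mean on $B_t$;
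\item $\int_{B_t}|h|^q=O(t^{2n})$;
\item $|g_{j\bar k}-c_{j\bar k}\,\mu|(B_t)=o(t^{2n})$ for some matrices $c_{j\bar k}$.
\end{itemize}
Near $0$, replace $g$ by $SgS^*$ and sections $u$ by $Su$, where $S=g(0)^{-1/2}\big(I-\sum z_jg_j(0)g(0)^{-1}\big)$. These properties persist, and so does the estimate near $0$ for forms supported near $0$. In view of \eqref{eq:gauge}, we may thus assume $g(0)=I$ and $\nabla g(0)=0$. Then $c_{j\bar k}$ is the density of $R_{j\bar k}$ at $0$. Since $h+g-2I=(g-I)h(g-I)$, H\"older's inequality gives
\begin{equation}\label{eq:flat}
\int_{B_t}|h+g-2I|=o(t^{2n+2}).
\end{equation}

Let $\chi$ be a real cut-off function with small support, equal to $1$ near $0$. Write $E[\,\cdot\,]=(s/\pi)^n\int\cdot\;e^{-s|z|^2}$, the integral being over a fixed small neighborhood of $\supp\chi$. Given $v_1,\dots,v_n\in\mc^r$, let
$$f=\sum f_jd\bar z_j=\dbar\Big(\chi\sum\bar z_jv_j\Big),\qquad b=\sum(\chi_j-s\bar z_j\chi)v_j .$$
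Let $u$ be the solution of $\dbar u=f$ provided by the estimate for $\psi=s|z|^2$. Integration by parts gives $\sum E[\chi v_j^*f_j]=-E[b^*u]$. Hence
\begin{equation}\label{eq:cs}
2\operatorname{Re}\sum E[\chi v_j^*f_j]\leq sE\big[|f|^2_{s\omega_0+\omega,h}\big]+\frac1sE[b^*gb].
\end{equation}

We expand the three terms as $s\to\infty$. The region where $\chi\neq1$ contributes $O(e^{-cs})$. So the left side equals $2E[\chi^2]\sum|v_j|^2+o(1/s)$. Since $h\to I$ in mean at $0$,
$$sE\big[|f|^2_{s\omega_0+\omega,h}\big]=\sum E[\chi^2v_j^*hv_j]-\frac1s\sum\omega_{j\bar k}(0)v_k^*v_j+o(1/s).$$
Since $\partial_j\dbar_ke^{-s|z|^2}=(s^2\bar z_jz_k-s\delta_{jk})e^{-s|z|^2}$ and $E[(\chi^2g)_{j\bar k}]\to c_{j\bar k}$,
$$\frac1sE[b^*gb]=\sum E[\chi^2v_j^*gv_j]+\frac1s\sum v_k^*c_{j\bar k}v_j+o(1/s).$$
Finally, $E[\chi^2(h+g-2I)]=o(1/s)$ by \eqref{eq:flat}. Substituting in \eqref{eq:cs} and multiplying by $s$, we get $\sum v_k^*(c_{j\bar k}-\omega_{j\bar k}(0)I)v_j\geq0$.
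\end{proof}

\section{$L^2$-estimates of $\dbar$ from Nakano positivity}

\subsection{The loss of positivity under convolution}
Put $h_\eps=g_\eps^{-1}$.

\begin{lem}\label{lem:key}
Suppose that $g$ is psh on $D_0$, with $g\leq I$ and $i\Theta_h\Nak\omega$. Let $D_1\Subset D_0$ and $0<\delta<1$. For all small $\eps$ there is a smooth psh function $\Phi$ on $D_1$ with $|\Phi|\leq C$ and $\|\Phi\|_{L^1(D_1)}\leq C\delta$ such that, for every $\kappa>0$,
$$i\Theta_{h_\eps}\Nak\omega-\delta\omega_0-\kappa^{-2}\ddb\Phi\qquad\text{on }D_1\cap\{g_\eps\geq\kappa I\}.$$
If $g$ is continuous, we can arrange $|\Phi|\leq C\delta$. The constant $C$ depends only on $r$ and $\mu(D_1)$.
\end{lem}

\begin{proof}
\emph{Step 1: an exceptional set.} Take $D_1\Subset D_2\Subset D_0$ and a ball $\Omega\Supset D_2$. The open sets $U_t=D_2\cap\{\tau<\tau*\varrho_t-\delta/2\}$ decrease as $t\searrow0$. Their capacities in $\Omega$ tend to $0$, because a decreasing sequence of locally bounded psh functions with locally bounded limit converges in capacity \cite{BT}.

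The relative extremal function $v_t$ of $U_t$ in $\Omega$ is psh, takes values in $[-1,0]$, equals $-1$ on $U_t$, and has Monge--Amp\`ere mass equal to the capacity of $U_t$ \cite{BT}. The regularized increasing limit of the $v_t$ therefore has zero mass and zero boundary values, so it vanishes. Fix $t$ such that $v=v_t$ satisfies $\|v\|_{L^1(\Omega)}\leq\delta$, and put $U=U_t$. If $g$ is continuous, we can take $U=\emptyset$ and $v=0$.

Let $\eps<t$ be small, $x\in D_1$ and $|y-x|\leq\eps$. Write $g^t=g*\varrho_t$. If $y\notin U$, then $g^t(y)-g(y)$ is semipositive with trace at most $\delta/2$. Hence $g_\eps(x)\leq g^t(x)\leq g^t(y)+\frac\delta2I\leq g(y)+\delta I$. Since $g_\eps\leq I$, we have in all cases
\begin{equation}\label{eq:close}
g(y)\geq g_\eps(x)-b(y)I,\qquad b:=\delta+\mathbf 1_U .
\end{equation}
From now on $\av{\cdot}$ denotes integration in $y$ against $\varrho_\eps(x-y)$, and $g_\eps$ is evaluated at $x$.

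\emph{Step 2: the error term.} Put $X_j=\big(g_j-\av{g_j}g_\eps^{-1}g\big)g^{-1/2}$. Expanding the product gives
$$R_{j\bar k}(g_\eps)=\av{R_{j\bar k}(g)}+\av{X_jX_k^*}.$$
We bound the last term by its trace, in the manner of Demailly and Skoda \cite{DS}. Given $v_j=\sum_lv_{jl}e_l$, let $Y_l=\sum_jv_{jl}X_j$. Then
$$\sum_{j,k}v_k^*X_jX_k^*v_j=\sum_{l,m}(Y_l^*e_m)^*(Y_m^*e_l)\geq-\sum_{l,m}|Y_l^*e_m|^2=-\sum_{j,k}\tr(X_jX_k^*)\,v_k^*v_j .$$
The semipositive form with coefficients $\tr\av{X_jX_k^*}$ is $\Gamma=\av{T(g)}-T(g_\eps)$. For small $\eps$ we have $\omega(y)\geq\omega(x)-\delta\omega_0$. So at a point where $g_\eps\geq\kappa I$,
\begin{equation}\label{eq:Gamma}
i\Theta_{h_\eps}\Nak\omega-\delta\omega_0-\kappa^{-1}\Gamma .
\end{equation}

At such a point \eqref{eq:close} gives $g\geq(1-b/\kappa)g_\eps$, and hence $g^{-1}\leq g_\eps^{-1}+\kappa^{-1}b\,g^{-1}$. (This is trivial where $b\geq\kappa$.) Introduce the semipositive forms
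$$\Xi=\av{b\,\ddb\tau},\qquad W=i\sum\tr\big\langle(g_j-\av{g_j})(g_k-\av{g_k})^*\big\rangle\,dz_j\wedge d\bar z_k .$$
By \eqref{eq:T} we obtain
\begin{equation}\label{eq:GW}
\begin{split}
\Gamma&\leq\kappa^{-1}\av{b\,T(g)}+i\sum\tr\big\langle(g_j-\av{g_j})g_\eps^{-1}(g_k-\av{g_k})^*\big\rangle\,dz_j\wedge d\bar z_k\\
&\leq\kappa^{-1}(\Xi+W).
\end{split}
\end{equation}

\emph{Step 3: a potential for $\Xi+W$.} Let $V=\frac12\tr(\av{g^2}-g_\eps^2)$. The Leibniz rule gives
$$V_{j\bar k}=W_{j\bar k}+\tr\av{(g-g_\eps)\,g_{j\bar k}}.$$
Since $\sum\xi_j\bar\xi_kg_{j\bar k}$ is a semipositive matrix of measures, \eqref{eq:close} yields $\ddb V\geq W-\Xi$ on $D_1$.

The psh function $\tilde\tau=\max\{\tau,r(1+v)\}$ equals $\tau$ on the open set $U$. Thus $\mathbf 1_U\ddb\tau\leq\ddb\tilde\tau$. Consequently
$$\Phi:=V+2\av{\delta\tau+\tilde\tau-r}\qquad\text{satisfies}\qquad\ddb\Phi\geq W+\Xi\geq0 .$$
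With \eqref{eq:Gamma} and \eqref{eq:GW}, this proves the curvature inequality. The bounds on $\Phi$ follow from $0\leq\tau\leq r$, $rv\leq\tilde\tau-r\leq0$ and $0\leq V\leq r/2$. Indeed, $V\to0$ in $L^1(D_1)$ as $\eps\to0$, and the convergence is uniform if $g$ is continuous.
\end{proof}

\subsection{Solving the equation}
The proof below is a variant of Demailly's method of solving $\dbar$ up to an error term on a complete K\"ahler manifold \cite{Dem82}.

\begin{proof}[Proof of Theorem \ref{thm:suf}]
Fix $D'\Subset D_1\Subset D_0\Subset D$ with $D'$ pseudoconvex, and a complete K\"ahler form $\beta_c$ on $D'$. Let $\hat\beta=\beta+t\beta_c$ with $t>0$. It suffices to solve $\dbar u=f$ on $D'$ with
\begin{equation}\label{eq:goal}
\int_{D'}|u|^2_{\hat\beta,h}e^{-\psi}dV_{\hat\beta}\leq M^2 .
\end{equation}
Indeed, $h$ is locally bounded below, so we can then take weak limits in $L^2_\loc$, first as $t\searrow0$ and then as $D'$ exhausts $D$. Multiply $h$ by $ce^{-A|z|^2}$, and adjust $\psi$ and $\omega$ so that $he^{-\psi}$ and $\theta$ are unchanged. In this way we may assume that $g$ is psh and $g\leq I$ on $D_0$.

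\emph{Step 1.} For $0<\eta<1$ we construct $\eps<\eta$, a smooth function $0\leq\vartheta\leq1$ and a smooth closed form $\gamma\geq0$ on $D_1$ such that
\begin{itemize}
\item[(a)] $i\Theta_{h_\eps}\Nak\omega-\eta(\omega_0+\gamma)$ on $\supp\vartheta$;
\item[(b)] $i\partial\vartheta\wedge\dbar\vartheta\leq\eta\gamma$;
\item[(c)] $\int_{D'}\big((\omega_0+\gamma)^n-\omega_0^n\big)\leq\eta$ and $\mu(\{\vartheta\neq1\})\leq\eta$.
\end{itemize}
Let $\lambda:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, with $|\lambda'|\leq2$. The function $\phi^\eps=\log\det g_\eps$ is psh, and $\phi\leq\phi^\eps\leq0$. For $L>0$, and with $\Phi$ given by Lemma \ref{lem:key} for some $\delta\leq\eta$, set
$$\vartheta=\lambda(\phi^\eps/L),\qquad\zeta_1=\frac{30}\eta\big(e^{\phi^\eps/L}-1\big),\qquad\zeta_2=\frac{e^{4L}}\eta\,\Phi,\qquad\gamma=\ddb(\zeta_1+\zeta_2).$$
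On $\supp\vartheta$ we have $\det g_\eps\geq e^{-2L}$, hence $g_\eps\geq e^{-2L}I$. So (a) follows from Lemma \ref{lem:key}. Since $4e^2<30$, we have $i\partial\vartheta\wedge\dbar\vartheta\leq\eta\,\ddb\zeta_1$, which gives (b).

By the Chern--Levine--Nirenberg inequalities \cite[III.3]{Dem}, the integral in (c) is at most
$$C\|\zeta_1\|_1\big(1+\|\zeta_1\|_\infty\big)^{n-1}+C\|\zeta_2\|_1\big(1+\|\zeta_1\|_\infty+\|\zeta_2\|_\infty\big)^{n-1},$$
with norms taken on $D_1$. Now $\|\zeta_1\|_\infty\leq30/\eta$, $\|\zeta_1\|_1\leq30\|\phi\|_1/(\eta L)$ and $\mu(\{\vartheta\neq1\})\leq\|\phi\|_1/L$. So (c) holds if we choose $L$ large, then $\delta$ small, and then $\eps$ small.

\emph{Step 2.} The K\"ahler form $\tilde\beta=\hat\beta+\gamma$ is complete on $D'$, and $\omega_0+\gamma\leq C\tilde\beta$ with $C$ independent of $\eta$. In this step, norms and adjoints refer to $\tilde\beta$ and $h_\eps e^{-\psi}$ on $D'$, and $B=[\theta,\Lambda_{\tilde\beta}]$.

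For an $(n,q)$-form $f$, the densities $|f|^2dV$ and $([\theta,\Lambda]^{-1}f,f)dV$ decrease when the K\"ahler form increases \cite[VIII.6]{Dem}. Also $h_\eps\leq h$, and $|f|^2_{\beta,h}$ is integrable on $D'$. Hence
$$(B^{-1}f,f)\leq M^2,\qquad\text{and}\qquad\|(1-\vartheta)f\|\to0\ \text{ as }\eta\to0 .$$

For a smooth compactly supported $(n,q)$-form $\alpha$, the Bochner--Kodaira--Nakano inequality and (a) give
$$(B\vartheta\alpha,\vartheta\alpha)\leq\|\dbar(\vartheta\alpha)\|^2+\|\dbar^*(\vartheta\alpha)\|^2+C\eta\|\alpha\|^2 .$$
By (b) it follows that
$$(B\vartheta\alpha,\vartheta\alpha)^{1/2}\leq\|\dbar\alpha\|+\|\dbar^*\alpha\|+C\sqrt\eta\,\|\alpha\| .$$
By completeness this extends to $\operatorname{Dom}\dbar\cap\operatorname{Dom}\dbar^*$. Write $(f,\alpha)=(f,\vartheta\alpha)+((1-\vartheta)f,\alpha)$. For $\dbar$-closed $\alpha\in\operatorname{Dom}\dbar^*$ we get
$$|(f,\alpha)|\leq M\|\dbar^*\alpha\|+c_\eta\|\alpha\|,\qquad c_\eta:=CM\sqrt\eta+\|(1-\vartheta)f\|\to0 .$$
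The same inequality holds for every $\alpha\in\operatorname{Dom}\dbar^*$. Indeed, orthogonal projection onto $\ker\dbar$ changes neither $(f,\alpha)$ nor $\dbar^*\alpha$, and does not increase $\|\alpha\|$. The Hahn--Banach theorem now gives
$$f=\dbar u_\eta+w_\eta,\qquad\|u_\eta\|\leq M,\qquad\|w_\eta\|\leq c_\eta .$$

\emph{Step 3.} On forms of type $(n,\cdot)$ let $A_\eta$ be the pointwise positive operator defined by $|u|^2_{\tilde\beta}dV_{\tilde\beta}=|A_\eta^{-1}u|^2_{\hat\beta}dV_{\hat\beta}$. The eigenvalues of $A_\eta^2$ are products of distinct members of the list of eigenvalues of $\tilde\beta$ with respect to $\hat\beta$, and these are all at least $1$. Hence
$$|A_\eta-1|^2\leq\tilde\beta^n/\hat\beta^n-1 .$$
By (c), the right side tends to $0$ in $L^1_\loc(D')$.

Along a sequence $\eta\to0$, the forms $A_\eta^{-1}u_\eta$ converge weakly in $L^2_\loc$ to some $u$. Since $h_\eps\nearrow h$, this $u$ satisfies \eqref{eq:goal}. Also $A_\eta^{-1}w_\eta\to0$ in $L^2_\loc$. As $A_\eta\to1$ in $L^2_\loc$, we conclude that $u_\eta\to u$ and $w_\eta\to0$ as distributions. Thus $\dbar u=f$.
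\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorems \ref{thm:nec} and \ref{thm:suf} give (1)$\Rightarrow$(2)$\Rightarrow$(4), and (1) is a special case of (4). The equivalence of (2) and (3) follows from \eqref{eq:sigma} and Lemma \ref{lem:sing}. Condition (2) is local. If $g$ and $g'$ are psh, the Leibniz rule gives
$$R_{j\bar k}(g\otimes g')=R_{j\bar k}(g)\otimes g'+g\otimes R_{j\bar k}(g'),$$
which proves the statement on tensor products.
\end{proof}

\section{Approximation by smooth Nakano positive metrics}

In this section we prove Theorem \ref{thm:app}.

\begin{proof}[Proof of Theorem \ref{thm:app}(1)]
After scaling, $\kappa I\leq g\leq I$ on a neighborhood of $\overline{D'}$ for some $\kappa>0$. By Lemma \ref{lem:key}, the smooth metrics
$$\tilde h=h_\eps\exp\big(-\kappa^{-2}\Phi-2\delta|z|^2\big)$$
are Nakano positive and uniformly bounded on $D'$. As $\delta,\eps\to0$ they converge to $h$ in measure, hence almost everywhere along a subsequence. If $h$ is continuous, the convergence is uniform. In that case choose $\tilde h_\nu$ with $e^{-4^{-\nu}}h\leq\tilde h_\nu\leq e^{4^{-\nu}}h$. Then $e^{-3\cdot4^{-\nu}}\tilde h_\nu$ increases uniformly to $h$.
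\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}(2)]
The matrix $g=SS^*$ is smooth, and $g_jg^{-1}g_{\bar k}=S_jS_k^*=g_{j\bar k}$ wherever $\det S\neq0$. So $R_{j\bar k}=0$.

Suppose that a sequence $h_\nu$ as in the statement exists on a ball about $0$, with $C\geq0$, and put $g_\nu=h_\nu^{-1}$. The matrices $e^{C|z|^2}g_\nu$ are psh and decreasing. Two psh functions that agree almost everywhere are equal, so $g_\nu\searrow g$ at \emph{every} point.

Restrict to a small ball $B$ about the origin of the plane $\{z_3=t,\ z_4=0\}$, where $t\neq0$ is small. With $\xi=(z_1,z_2)^T$, we have on $B$
$$g=g'\oplus0,\qquad g'=|t|^2I+\xi\xi^* .$$
Let $h'=(g')^{-1}$, and let $h_\nu'$ be the inverse of the upper left $2\times2$ block of $g_\nu$. Then $h'_\nu\nearrow h'$. For $u=(u',u'')\in\mc^2\oplus\mc$, the formula $|u|^2_{h_\nu}=\sup_\alpha(2\operatorname{Re}\alpha^*u-\alpha^*g_\nu\alpha)$ and the inequality $g_\nu\geq g'\oplus0$ give
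$$|(u',0)|_{h_\nu}\leq|u'|_{h'},\qquad|u'|_{h'_\nu}\leq|u|_{h_\nu}.$$

The metrics $h_\nu e^{-C|\xi|^2}$ are Nakano semipositive on $B$. Given a $\mc^2$-valued test form $f$ and a weight $\psi$, solve $\dbar u_\nu=(f,0)$ with the optimal estimate for these metrics, and take a weak limit of the components $u'_\nu$. The two inequalities above show that $h'e^{-C|\xi|^2}$ has the optimal $L^2$-estimate property on $B$ relative to $0$. By Theorem \ref{thm:nec}, $i\Theta_{h'}\Nak-C\omega_0$ on $B$.

At $\xi=0$, however, $g'=|t|^2I$ and $R_{j\bar k}(g')=e_je_k^*$. For $v_1=e_2$ and $v_2=-e_1$, inequality \eqref{eq:nak} becomes $-2+2C|t|^2\geq0$. This is false for small $t$.
\end{proof}

\section{$L^p$-estimates of $\dbar$ for $p\neq2$}

\begin{proof}[Proof of Theorem \ref{thm:p}]
Suppose that the estimate with constant $C$ holds for all $f$ and $\psi$ for which its right side is finite. We first reduce to one variable and $\phi=0$.

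We may assume that $e^{-\phi}$ is integrable near $0$, that $0$ is a Lebesgue point of $\phi$ and of $e^{-\phi}$, and that $\phi(0)=0$. The dilates $\phi^t(z)=\phi(tz)$ satisfy the same estimate on $t^{-1}D$. As $t\to0$, we have $\phi^t\to0$ and $e^{-\phi^t}\to1$ in $L^1_\loc(\mc^n)$.

Let $w\in\mathcal C^\infty(\mc)$, and let $\psi_1$ be smooth and strictly subharmonic on $\mc$. Let $P=\Delta_R\times B$, where $\Delta_R=\{|z_1|<R\}$, and put $\psi=\psi_1(z_1)+|z'|^2$. Step 1 of the proof of Lemma \ref{lem:grif}, with $J=1$ and exponent $p$, gives for small $t$ a function $F_t\in\mathcal O(P)$ with
$$\int_P|w-F_t|^pe^{-\phi^t-\psi}\leq t+C\int_P|\dbar w|^p_{\ddb\psi}e^{-\phi^t-\psi}.$$
By Jensen's inequality, as in \eqref{eq:jensen}, the $F_t$ form a normal family. We pass to a limit by Fatou's lemma and restrict to a suitable slice. This gives $F\in\mathcal O(\Delta_R)$ with
\begin{equation}\label{eq:flatp}
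\int_{\Delta_R}|w-F|^pe^{-\psi_1}\leq C\int_{\Delta_R}|w_{\bar z}|^p\,(\psi_1)_{z\bar z}^{-p/2}e^{-\psi_1}.
\end{equation}
In both cases below we use the following fact. Since $|c-zF|^p$ is subharmonic, the mean of $|c/z-F|^p$ over a circle $|z|=t$ is at least $|c|^pt^{-p}$.

\emph{The case $p<2$.} Take $w=\bar z/(1+|z|^2)$ and $\psi_1=(1-p/2)\log(1+|z|^2)$. The integrand on the right of \eqref{eq:flatp} is a constant multiple of $(1+|z|^2)^{-1-p/2}$, so the right side is bounded in $R$. On each circle about $0$, $w$ has the form $c/z$. Hence the left side is at least $\int_{\Delta_R}|w|^pe^{-\psi_1}$, which grows like $\log R$. This is a contradiction.

\emph{The case $p>2$.} Let $R=3$ and $Q=z^N-1$, and let $w_0$ be smooth and equal to $1/z$ for $|z|\geq1/2$. Take $w=Qw_0$ and $\psi_1=|z|^2+\log(|Q|^2+\delta)$. On $\supp w_{\bar z}$ we have $1/2\leq|Q|\leq3/2$. So the right side of \eqref{eq:flatp} is bounded independently of $N$ and $\delta$. Letting $\delta\to0$, a normal family argument gives $F\in\mathcal O(\Delta_3)$ with
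$$\int_{\Delta_3}|Qw_0-F|^p|Q|^{-2}\leq C',$$
where $C'$ is independent of $N$. Since $|Q|^{-2}$ is not integrable near the zeros of $Q$, which are simple, $F=QF_0$ with $F_0$ holomorphic. Therefore
$$C'\geq\int_{2<|z|<3}|1/z-F_0|^p|Q|^{p-2}\geq c\,(2^N-1)^{p-2},$$
which fails for large $N$.
\end{proof}

\end{document}
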